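\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\A}{\mathsf A}
\newcommand{\I}{\mathsf I}
\newcommand{\cond}{\mathfrak K}
\newcommand{\ho}{\widehat\omega}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Extended Galerkin methods with the conditioning of linear finite elements, for arbitrary enrichment spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enriched discretisations recover optimal convergence for singular solutions, but their matrices are often severely ill-conditioned. This paper removes the ill-conditioning for every finite-dimensional enrichment in $H^1$, in any space dimension. We replace the partition of unity by explicit local projectors. The resulting conforming method has the sparsity of the generalised finite element method, and its error is bounded by local best approximation errors. Its stiffness matrix is spectrally equivalent to the direct sum of the linear finite element matrix and an identity block. The constants depend only on the space dimension and the shape regularity of the mesh. We show that no local change of basis achieves this for partition of unity spaces. More precisely, a space with $N$ local generators can always be stabilised, with supports of diameter $O(\ell h)$, by adding $O(N/\ell)$ functions, and this number is optimal. A second, stabilised scheme has condition number $O(h^{-2})$ on polytopal meshes with arbitrary faces and for cracks that cut the mesh in any way.
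\end{abstract}

\section{Introduction}

The partition of unity method \cite{MB} and the extended or generalised finite element method (XFEM, GFEM) \cite{MDB} build known features of a solution into the discrete space. They multiply local enrichment functions by a partition of unity, usually the hat functions $\varphi_z$ of a mesh. The approximation theory is completely general: any local spaces may be used, and the global error is bounded by the local ones. The linear algebra has no such theory. The products can be nearly dependent, and the condition number can then be far larger than the $O(h^{-2})$ of standard elements.

Babu\v ska and Banerjee \cite{BB} call a GFEM \emph{stable} if its scaled condition number has the same order as that of the underlying finite element method. They subtract from each enrichment function its nodal interpolant, and prove stability in one dimension under hypotheses on the local matrices. A uniform angle between the standard and enriched parts of the space plays a central role in later work \cite{KBB}. Stable variants have been designed for particular enrichments, including higher-order polynomials \cite{ZBB14} and first-order approximations of cracks in two and three dimensions \cite{ZBB16,CZBB}. Other remedies use local orthogonalisation \cite{ABC}, possibly with a flat-top partition of unity \cite{Schweitzer}. To our knowledge, every available bound on the condition number either concerns a specific enrichment or assumes some quantitative independence of the local functions. Such assumptions are hard to check when the enrichment is computed or learned; see, for example, \cite{GR}.

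Enriched polytopal methods meet the same difficulty. It is reported for the nonconforming virtual element method \cite{AM} and for the extended hybrid high-order method \cite{Yemm}. Droniou, Manzini and Yemm \cite{DMY} prove optimal convergence of a conforming extended virtual element method (X-VEM) for very general, globally defined enrichments. In their experiments the globally enriched scheme fails on fine meshes, despite orthonormal edge bases. Local enrichment behaves better, but no bound on the conditioning is given in either case.

This paper asks whether enrichment can always be made stable, with no hypothesis on the enrichment. We prove that it can.
\begin{itemize}
\item On shape-regular simplicial meshes, $H^1_0(\Omega)$ is the stable \emph{direct} sum of the piecewise linear functions and of subspaces supported in vertex patches, with explicit projectors (Theorem~\ref{thm:split}). Using these projectors in place of the partition of unity gives a Galerkin method that converges as well as the local spaces allow and is conditioned like linear elements (Theorem~\ref{thm:main}). The constants do not depend on the enrichment functions, their number, or the order of the method.
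\item Changing the space is necessary: some GFEM spaces have no well-conditioned local basis. We determine, up to constants, how many functions must be added to a given space in the worst case (Theorem~\ref{thm:price}).
\item On arbitrary open sets and covers, a consistent stabilisation gives a condition number $O(h^{-2})$, with explicit constants (Theorem~\ref{thm:stab}). This includes elasticity, polytopal meshes with small faces, and unfitted cracks. In particular, any conforming XFEM can be replaced by a well-conditioned scheme of comparable size whose energy error is no larger.
\end{itemize}

Decompositions of the identity into local projectors built from reflections come from harmonic analysis \cite{CF,CM}. They underlie the wavelet constructions of \cite{DS}, and exist on every smooth Riemannian manifold \cite{BDK}. Our projectors are a version of this idea for simplicial meshes, with Dirichlet conditions, mesh-uniform constants, and the supports of the hat functions. The bubble transform \cite{FW} also splits $H^1$ into local pieces on a mesh, but that splitting is not direct, and directness is what we need. The form of our second scheme, a consistent term plus a stabilisation, follows virtual elements \cite{VEM}, ghost penalties \cite{Burman} and recovered finite elements \cite{GP}. Its coarse space is selected by local eigenvalues, as in \cite{GenEO}.

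Both schemes differ from the X-VEM of \cite{DMY}, and we make no claim about the matrix of that method. Integrals are assumed to be computed exactly, and no numerical experiments are reported.

Section~\ref{sec:method} defines the schemes and states the results, which are proved in Section~\ref{sec:analysis}. Section~\ref{sec:examples} applies them to corners and cracks, and Section~\ref{sec:conclusions} concludes.

\subsection{Notation and technicalities}

The norm of $L^2(D)$ is written $\|\cdot\|_D$. Except in Section~\ref{sec:stab} and its applications, $\Omega\subset\R^d$, $d\ge1$, is a bounded open set, and $\Th$ is a conforming simplicial mesh of $\overline\Omega$. The boundary $\Gamma=\partial\Omega$ is a union of $(d-1)$-dimensional faces, which may form cracks. We write $h_K$ for the diameter of $K\in\Th$ and $h=\max_Kh_K$.

\begin{assumption}[Regular mesh]\label{ass:mesh}
There is $\varrho>0$ such that each $K\in\Th$ contains a ball of radius $\varrho h_K$, and $h_K\ge\varrho h_{K'}$ whenever $K$ and $K'$ share a vertex.
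\end{assumption}

Graded meshes are allowed. Unless stated otherwise, the constants hidden in $\lesssim$ and $\simeq$ depend only on $d$ and $\varrho$. For symmetric matrices, these symbols compare the quadratic forms.

The space $V=H^1_0(\Omega)$ consists of the piecewise $H^1$ functions whose traces agree on the faces outside $\Gamma$ and vanish on the faces in $\Gamma$. The continuous piecewise polynomials of degree at most $k$ in $V$ form the space $S_k$. We assume $S_1\ne\{0\}$. For a vertex $z$, let $\varphi_z$ be its hat function and $\omega_z$ the union of the simplices containing $z$. We set
\[
\omega_K=\bigcup_{y\text{ vertex of }K}\omega_y,\qquad \ho_z=\bigcup_{K\subset\omega_z}\omega_K .
\]
These patches have bounded overlap. Let $v\in V$, $K\subset\omega_z$, and let $\bar v_K$ be the mean of $v$ on $K$. We use the standard inequalities
\begin{equation}\label{eq:poincare}
\|v-\bar v_K\|_{\omega_z}\lesssim h_K\|\nabla v\|_{\omega_z}\quad(z\notin\Gamma),\qquad
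\|v\|_{\omega_z}\lesssim h_K\|\nabla v\|_{\omega_z}\quad(z\in\Gamma).
\end{equation}
They follow from the Poincar\'e and trace inequalities on simplices. One passes through faces containing $z$, from any simplex of $\omega_z$ to $K$ in the first case, and to a face in $\Gamma$ in the second.

For a positive definite matrix $\A$ with diagonal $\mathsf D$, the \emph{scaled condition number} $\cond(\A)$ is the spectral condition number of $\mathsf D^{-1/2}\A\mathsf D^{-1/2}$.

\section{The extended methods}\label{sec:method}

\subsection{Model problem}

Given $f\in L^2(\Omega)$, we seek $u\in V$ such that
\begin{equation}\label{eq:problem}
a(u,v):=\int_\Omega\nabla u\cdot\nabla v=\int_\Omega fv\qquad\forall v\in V .
\end{equation}
The stiffness matrix of the hat functions $(\varphi_z)_{z\notin\Gamma}$ is denoted by $\A_1$. On quasi-uniform meshes $\cond(\A_1)=O(h^{-2})$.

\subsection{Enrichment spaces}

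\begin{assumption}[Enrichment spaces]\label{ass:enrich}
For each vertex $z$, a finite-dimensional subspace $\Psi_z\subset V$ is given.
\end{assumption}

Nothing else is required. The spaces may be unrelated to each other, and some may be $\{0\}$. They may contain unbounded functions, or functions arbitrarily close to polynomials. Higher-order polynomials are treated as part of the enrichment.

Only the restriction of $\Psi_z$ to $\ho_z$ will be used. A function that is defined near $\ho_z$ and satisfies the boundary condition there can be put in $V$ by a cut-off equal to $1$ on $\ho_z$. That cut-off never enters the computation.

\subsection{Local projectors and discrete space}

For a function $g$ on $[0,1]$, define
\begin{equation}\label{eq:L}
(Lg)(t)=\begin{cases}
0,&0\le t\le\frac14,\\
(4t-1)\,g(1-t),&\frac14\le t\le\frac12,\\
g(t),&\frac12\le t\le1,
\end{cases}
\qquad M=I-L .
\end{equation}
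The function $Lg$ depends only on $g|_{[1/2,1]}$ and equals $g$ there. Hence $L$ and $M$ are complementary projectors.

Fix a total order on the vertices of the mesh. Let $K$ be a simplex of the mesh of any dimension $q\le d$, with vertices $z_0<\dots<z_q$ and barycentric coordinates $\lambda_0,\dots,\lambda_q$. The collapsed (Duffy) coordinates are given by the map $\Phi_K:[0,1]^q\to K$,
\begin{equation}\label{eq:duffy}
\lambda_j=t_j\prod_{i<j}(1-t_i)\quad(j<q),\qquad \lambda_q=\prod_{i<q}(1-t_i).
\end{equation}
It is a diffeomorphism between the interiors, with inverse $t_j=\lambda_j/(\lambda_j+\dots+\lambda_q)$. For $j<q$, let $L_j$ and $M_j$ denote $L$ and $M$ acting in the variable $t_j$. Set $L_q=I$ and $M_q=0$. We define
\begin{equation}\label{eq:PK}
(P^K_{z_j}v)\circ\Phi_K=M_0\cdots M_{j-1}L_j\,(v\circ\Phi_K),\qquad 0\le j\le q .
\end{equation}
This is formula \eqref{eq:duffy} for the hat function, with the factor $t_i$ replaced by the projector $L_i$. A value of $P^K_{z_j}v$ is an explicit combination of at most $2^q$ values of $v$ in $K$. For a vertex $z$ and $K\in\Th$, we set
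\[
(P_zv)|_K=P_z^K(v|_K)\quad\text{if }z\in K,\qquad (P_zv)|_K=0\quad\text{otherwise}.
\]

We also need a projector onto $S_1$ of Scott--Zhang type \cite{SZ}. For each $z\notin\Gamma$, choose a simplex $K_z\subset\omega_z$ and let $C_z=\{x\in K_z:\varphi_z(x)\ge\frac34\}$. Let $\sigma_z(v)$ be the value at $z$ of the $L^2(C_z)$-orthogonal projection of $v$ onto affine functions. Define
\begin{equation}\label{eq:Q}
\Pi v=\sum_{z\notin\Gamma}\sigma_z(v)\varphi_z,\qquad Q_z=P_z(I-\Pi).
\end{equation}
Sums over $z$ without further indication run over all vertices. The discrete space is
\begin{equation}\label{eq:Vh}
V_h=S_1+\sum_zX_z,\qquad X_z=Q_z\Psi_z .
\end{equation}
For comparison, the stable GFEM of \cite{BB} uses $\varphi_z(I-\mathcal I_h)\Psi_z$ in place of $X_z$, where $\mathcal I_h$ is the nodal interpolator.

\subsection{Formulation of the scheme and main results}

The scheme is the Galerkin method: find $u_h\in V_h$ such that
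\begin{equation}\label{eq:scheme}
a(u_h,v_h)=\int_\Omega fv_h\qquad\forall v_h\in V_h .
\end{equation}
We use the hat functions of $S_1$ together with an $a$-orthonormal basis of each $X_z$, and we call $\A$ the stiffness matrix of this family. The orthonormalisation is done independently on each patch.

\begin{theorem}[Local direct splitting]\label{thm:split}
The operators $\Pi$ and $Q_z$ are projectors on $V$. Their sum is the identity, and the product of any two distinct ones is zero. For $v\in V$, the function $Q_zv$ vanishes outside $\omega_z$, and
\begin{equation}\label{eq:local}
\|Q_zv\|_\Omega\lesssim\|v\|_{\ho_z},\qquad \|\nabla Q_zv\|_\Omega\lesssim\|\nabla v\|_{\ho_z}.
\end{equation}
Moreover,
\begin{equation}\label{eq:split}
\|\nabla v\|_\Omega^2\simeq\|\nabla\Pi v\|_\Omega^2+\sum_z\|\nabla Q_zv\|_\Omega^2,\qquad
\|v\|_\Omega^2\simeq\|\Pi v\|_\Omega^2+\sum_z\|Q_zv\|_\Omega^2 .
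\end{equation}
\end{theorem}

\begin{theorem}[Error and conditioning]\label{thm:main}
Under Assumptions~\ref{ass:mesh} and~\ref{ass:enrich}, the following holds.
\begin{enumerate}
\item[(i)] The family above is a basis of $V_h$. At most $\dim(\Psi_z|_{\ho_z})$ enriched unknowns are attached to $z$. Unknowns attached to two vertices are coupled only if these vertices belong to a common simplex.
\item[(ii)] The solutions of \eqref{eq:problem} and \eqref{eq:scheme} satisfy
\begin{equation}\label{eq:error}
\|\nabla(u-u_h)\|_\Omega^2\lesssim\sum_z\ \min_{\psi\in S_1+\Psi_z}\|\nabla(u-\psi)\|_{\ho_z}^2 .
\end{equation}
\item[(iii)] The stiffness matrix satisfies
\begin{equation}\label{eq:equiv}
\A\simeq\begin{pmatrix}\A_1&0\\0&\I\end{pmatrix},\qquad\text{and}\qquad\cond(\A)\simeq\cond(\A_1).
\end{equation}
\item[(iv)] If the basis of each $X_z$ is also chosen orthogonal in $L^2$, the mass matrix is spectrally equivalent to its diagonal.
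\end{enumerate}
All constants depend only on $d$ and $\varrho$.
\end{theorem}

By \eqref{eq:equiv}, any uniform preconditioner for linear elements, extended by the identity, is a uniform preconditioner for \eqref{eq:scheme}. The number of conjugate gradient iterations needed for a given relative accuracy is then bounded independently of $h$ and of the enrichment.

\begin{remark}[Other operators]
The projectors do not depend on the equation and can be applied componentwise. Theorem~\ref{thm:main} therefore holds for any symmetric form on $H^1_0(\Omega)^r$ with $\alpha_1\|\nabla v\|_\Omega^2\le a(v,v)\le\alpha_2\|\nabla v\|_\Omega^2$. The constants then also depend on $\alpha_2/\alpha_1$.
\end{remark}

\begin{remark}[Nearly dependent generators]
Let $\psi_1,\dots,\psi_p$ span $\Psi_z$. As in frame approximation \cite{AH}, one may discard the eigenvectors of the matrix $(a(Q_z\psi_i,Q_z\psi_j))_{ij}$ with eigenvalue at most $\eta^2$. What remains is another enrichment space, so \eqref{eq:equiv} is unaffected. The discarded part of $Q_z\sum_jc_j\psi_j$ has energy at most $\eta^2|c|^2$. Hence \eqref{eq:error} still holds, with the term of $z$ replaced by the minimum of $\|\nabla(u-s-\sum_jc_j\psi_j)\|_{\ho_z}^2+\eta^2|c|^2$ over $s\in S_1$ and $c\in\R^p$.
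\end{remark}

One might hope to keep a given enriched space and only change its basis, perhaps allowing larger supports. The next theorem shows that this is impossible in general, and gives the sharp order of the enlargement needed.

\begin{theorem}[Cost of stabilising a given space]\label{thm:price}
Let $\ell\ge1$ be an integer.
\begin{enumerate}
\item[(i)] Let $g_1,\dots,g_N\in V$ have supports of diameter at most $2h$, and let $W=S_1+\spn\{g_1,\dots,g_N\}$. There is a space $W'$ with $W\subset W'\subset V$ and
\[
\dim W'-\dim W\lesssim N/\ell
\]
that has a basis made of the hat functions and of functions with supports of diameter at most $(\sqrt d\,\ell+2)h$. The stiffness matrix of this basis satisfies \eqref{eq:equiv}, with constants independent of $\ell$.
\item[(ii)] Let $\Th$ be the Kuhn triangulation of the uniform grid of step $1/n$ on $\Omega=(0,1)^d$. Set $N=(n-1)^d$ and $m=\lceil\sqrt d\,\ell\rceil+4$, and assume $n-1\ge2m$. For every $\kappa\ge1$, there are functions $\psi_z\in C_c^\infty(\Omega)$, one for each of the $N$ interior vertices and vanishing at all vertices, such that
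\[
W=S_1+\spn\{\varphi_z\psi_z:z\notin\Gamma\}
\]
has the following property. If a finite-dimensional space $W'$, with $W\subset W'\subset V$, has a basis with supports of diameter at most $\ell h$ and with scaled condition number at most $\kappa$, then
\[
\dim W'-\dim W\ge N/(4m).
\]
\end{enumerate}
\end{theorem}

In (ii), $\kappa$ can be arbitrarily large on a fixed mesh, and $W'=W$ is excluded. Since $\mathcal I_h\psi_z=0$, the space $W$ is both a GFEM space and a space of the form proposed in \cite{BB}. Thus subtraction of the interpolant, even followed by any local orthogonalisation, cannot be stable for all enrichments.

\subsection{A stabilised scheme for polytopal and unfitted meshes}\label{sec:stab}

The reflections in \eqref{eq:PK} need a mesh that fits the domain. We now drop this requirement, at the price of a stabilisation term.

Let $\Omega\subset\R^d$ be any bounded open set. Let $V$ be a closed subspace of $H^1(\Omega)^r$ that is stable under multiplication by Lipschitz functions on $\R^d$. Consider
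\[
a(v,w)=\int_\Omega\mathbb C\nabla v:\nabla w ,
\]
where $\mathbb C(x)$ is measurable, symmetric and positive semi-definite on $\R^{r\times d}$. Its operator norm is at most $\beta(x)$, where $\beta$ is measurable, bounded and positive. We assume that $a$ is coercive on $V$, and fix $\Lambda>0$ such that $a(v,v)\ge\Lambda\int_\Omega\beta|v|^2$ on $V$. The exact solution $u\in V$ satisfies $a(u,v)=\int_\Omega f\cdot v$ for all $v\in V$.

\begin{assumption}[Cover and local spaces]\label{ass:cover}
The finitely many open sets $\omega_i\subset\Omega$ cover $\Omega$, and each point lies in at most $\nu$ of them. The Lipschitz functions $\phi_i\ge0$ on $\R^d$ satisfy
\[
\sum_i\phi_i=1\ \text{ on }\Omega,\qquad \phi_i=0\ \text{ on }\Omega\setminus\omega_i,\qquad \sum_i|\nabla\phi_i|^2\le\delta^{-2}\ \text{ a.e.\ on }\Omega ,
\]
for a bounded measurable function $\delta\ge\delta_0>0$. For each $i$, a finite-dimensional space $Y_i$ of restrictions to $\omega_i$ of elements of $V$ is given.
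\end{assumption}

Define the local forms
\[
a_i(v,w)=\int_{\omega_i}\mathbb C\nabla v:\nabla w,\qquad (v,w)_i=a_i(v,w)+\int_{\omega_i}\beta\delta^{-2}v\cdot w ,
\]
and let $\|\cdot\|_i$ be the norm of the inner product $(\cdot,\cdot)_i$. For families $\ul v=(v_i)_i$ and $\ul w=(w_i)_i$ with $v_i,w_i\in V|_{\omega_i}$, set
\begin{equation}\label{eq:ah}
J\ul v=\sum_i\phi_iv_i\in V,\qquad
a_h(\ul v,\ul w)=a(J\ul v,J\ul w)+\sum_i(v_i-J\ul v,\,w_i-J\ul w)_i .
\end{equation}
The first term is the form of the partition of unity method. The second penalises the disagreement between each local function and the glued one. The scheme reads: find $\ul u_h\in Y=\prod_iY_i$ such that
\begin{equation}\label{eq:scheme2}
a_h(\ul u_h,\ul w)=\int_\Omega f\cdot J\ul w\qquad\forall\ul w\in Y .
\end{equation}
Its output is the conforming function $u_h=J\ul u_h$. There are $\sum_i\dim Y_i$ unknowns, and two patches are coupled only if they overlap.

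In each $Y_i$, choose a basis that is orthonormal for $(\cdot,\cdot)_i$ and orthogonal for $a_i$. Let $\mathsf B$ be the matrix of $a_h$ in these bases. Given $\tau\in(0,1]$, call a basis function $y$ of $Y_i$ \emph{coarse} if $a_i(y,y)<\tau$. Let $\mathsf B_0$ be the principal submatrix of $\mathsf B$ on the coarse functions.

\begin{theorem}[Stabilised scheme]\label{thm:stab}
Under Assumption~\ref{ass:cover}, problem \eqref{eq:scheme2} has a unique solution, and the following holds.
\begin{enumerate}
\item[(i)] The error satisfies
\[
a(u-u_h,u-u_h)\le10\nu\sum_i\min_{y\in Y_i}\|u-y\|_i^2 .
\]
Moreover, $a(u-u_h,u-u_h)\le a(u-v,u-v)$ for every $v\in V$ such that $v|_{\omega_i}\in Y_i$ for all $i$.
\item[(ii)] The spectral condition number of $\mathsf B$ is at most $20\nu^2(1+\Lambda^{-1}\delta_0^{-2})$.
\item[(iii)] The condition number of $\mathsf B$ preconditioned by $\diag(\mathsf B_0,\I)$ is at most $880\nu^3/\tau$.
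\end{enumerate}
\end{theorem}

No Poincar\'e, Korn, trace or inverse inequality on the patches is assumed. They may be disconnected, or arbitrarily thin.

\begin{remark}[Size of the coarse space]
The coarse functions of $Y_i$ span a subspace of $V|_{\omega_i}$ on which $a_i(v,v)<\tau\|v\|_i^2$ for $v\neq0$. The largest dimension of such a subspace does not depend on the enrichment. For the Poisson problem, take $\beta=1$ and $\delta$ constant, and suppose that $\|v\|_{\omega_i}\le C_P\delta\|\nabla v\|_{\omega_i}$ for functions of mean zero. Then $\omega_i$ has at most one coarse function if $\tau\le(1+C_P^2)^{-1}$.
\end{remark}

\section{Convergence and conditioning analysis}\label{sec:analysis}

We first study the operators \eqref{eq:PK} on one simplex.

\begin{lemma}[Projectors on a simplex]\label{lem:simplex}
Let $K$ be a $q$-dimensional simplex of the mesh with vertices $z_0<\dots<z_q$, and write $P_j=P^K_{z_j}$.
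\begin{enumerate}
\item[(a)] $\sum_jP_j=I$ and $P_iP_j=\delta_{ij}P_j$.
\item[(b)] $P_j$ maps $L^2(K)$ and $H^1(K)$ into themselves, with
\[
\|P_jv\|_K\lesssim\|v\|_K,\qquad\|\nabla P_jv\|_K\lesssim\|\nabla v\|_K+h_K^{-1}\|v\|_K .
\]
\item[(c)] Let $q\ge1$, let $F$ be the face opposite to $z_l$, and let $v\in H^1(K)$. Then $(P_lv)|_F=0$, and $(P_jv)|_F=P^F_{z_j}(v|_F)$ for $j\ne l$.
\item[(d)] On the set $\{\lambda_j\ge\frac34\}$, we have $P_iv=\delta_{ij}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Operators acting in different variables commute. Let $R_j$ be the operator on $K$ corresponding to $M_0\cdots M_{j-1}$, so that $R_0=I$ and $R_{q+1}=0$. Then $P_j=R_j-R_{j+1}$, and the sum telescopes. Each $P_j$ is a product of commuting projectors. For $i<j$, the products $P_iP_j$ and $P_jP_i$ contain the factor $L_iM_i=0$.

(b) The definition is invariant under affine maps. By scaling, it suffices to bound $R_j$, $1\le j\le q$, on a reference simplex. The point is that $R_j$ never sees the degeneracy of $\Phi_K$. Write $s_i=\lambda_i+\dots+\lambda_q$, and for $0<\theta<1$ let
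\[
D_\theta=\{x\in K:\lambda_i\le\theta s_i\text{ for all }i<j\}.
\]
On $D_{3/4}$ we have $s_{i+1}\ge s_i/4$ for $i<j$, hence $s_j\ge4^{-j}$. Therefore
\[
x\mapsto(t_0,\dots,t_{j-1},\mu),\qquad\mu=(\lambda_j,\dots,\lambda_q)/s_j ,
\]
is a bi-Lipschitz map from $D_{3/4}$ onto $[0,\frac34]^j\times\Sigma$, where $\Sigma$ is the standard simplex of dimension $q-j$. The remaining coordinates $t_j,\dots,t_{q-1}$ are functions of $\mu$ alone.

By \eqref{eq:L}, $Mg$ vanishes on $[\frac12,1]$ and depends only on $g|_{[0,3/4]}$. The operator $M$ is bounded on $L^2(0,\frac34)$, on $H^1(0,\frac34)$ and on Lipschitz functions, because the formulas in \eqref{eq:L} agree at $\frac14$ and $\frac12$. In the coordinates $(t_0,\dots,t_{j-1},\mu)$, the operator $R_j$ applies $M$ in each of the first $j$ variables. Each factor commutes with differentiation in the other variables. By Fubini's theorem, $R_j$ is bounded on $L^2(D_{3/4})$ and $H^1(D_{3/4})$, and it preserves Lipschitz functions on $D_{3/4}$.

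Finally, $R_jv$ vanishes outside $D_{1/2}$, which is a compact subset of the interior of $D_{3/4}$ relative to $K$. The same three properties therefore hold on $K$.

(c) Let $v$ be Lipschitz. Both sides of \eqref{eq:PK} are then continuous on the closed cube, so the identity holds on its boundary. From \eqref{eq:L},
\[
(Lg)(0)=0,\quad(Mg)(0)=g(0),\qquad(Lg)(1)=g(1),\quad(Mg)(1)=0 .
\]
If $l<q$, the restriction of $\Phi_K$ to $\{t_l=0\}$ is $\Phi_F$. On this facet, $L_l$ acts as $0$ and $M_l$ as the identity. Thus $P_lv$ vanishes on $F$, and for $j\ne l$ formula \eqref{eq:PK} reduces to the one defining $P^F_{z_j}$.

If $l=q$, the restriction of $\Phi_K$ to $\{t_{q-1}=1\}$ is $\Phi_F$. There $M_{q-1}$ acts as $0$ and $L_{q-1}$ as the identity, and the same conclusion follows.

The identities extend to $H^1(K)$ by density, using the trace theorem and (b) on $K$ and on $F$.

(d) Consider an interior point with $\lambda_j\ge\frac34$. For $i<j$, we have $t_i\le\lambda_i/(\lambda_i+\lambda_j)\le\frac14$. Since $P_i$ contains the factor $L_i$, the function $P_iv$ vanishes at this point. For $i>j$, the operator $P_i$ contains the factor $M_j$, and $t_j\ge\lambda_j\ge\frac34$, so $P_iv$ vanishes again. By (a), $P_jv=v$ at this point.
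\end{proof}

\begin{lemma}[The projector $\Pi$]\label{lem:Pi}
The operator $\Pi$ is a projector from $V$ onto $S_1$. For $K\in\Th$ and $v\in V$,
\[
\|\Pi v\|_K\lesssim\|v\|_{\omega_K},\qquad h_K^{-1}\|v-\Pi v\|_K+\|\nabla\Pi v\|_K\lesssim\|\nabla v\|_{\omega_K}.
\]
\end{lemma}

\begin{proof}
We have $\sigma_z(\varphi_y)=\delta_{zy}$ and $\sigma_z(1)=1$. By scaling, $|\sigma_z(v)|\lesssim|K_z|^{-1/2}\|v\|_{K_z}$. This gives the projection property and the first bound.

Set $\sigma_y=0$ for $y\in\Gamma$. On $K$,
\[
\Pi v-\bar v_K=\sum_{y\text{ vertex of }K}(\sigma_y(v)-\bar v_K)\varphi_y .
\]
The coefficient of $\varphi_y$ is $\sigma_y(v-\bar v_K)$ if $y\notin\Gamma$, and $-\bar v_K$ if $y\in\Gamma$. In both cases, \eqref{eq:poincare} bounds it by a multiple of $|K|^{-1/2}h_K\|\nabla v\|_{\omega_y}$. Hence
\[
h_K^{-1}\|\Pi v-\bar v_K\|_K+\|\nabla\Pi v\|_K\lesssim\|\nabla v\|_{\omega_K},
\]
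and the Poincar\'e inequality on $K$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We first check that $P_z$ maps $V$ into $V$. Let $F$ be a face of $K\in\Th$. By Lemma~\ref{lem:simplex}(c), the trace of $(P_zv)|_K$ on $F$ is $P_z^F(v|_F)$ if $z\in F$, and zero otherwise. This trace does not depend on $K$, since the order of the vertices is global. It vanishes if $F\subset\Gamma$. Hence $P_zv\in V$. Lemma~\ref{lem:simplex}(a) gives $\sum_zP_z=I$ and $P_yP_z=\delta_{yz}P_z$.

By Lemma~\ref{lem:simplex}(d), $P_zw=\delta_{yz}w$ on $C_y$. Thus
\[
\sigma_y(P_zw)=\delta_{yz}\sigma_y(w)\qquad\text{for all }y\notin\Gamma ,
\]
and every $P_z$ leaves $\ker\Pi$ invariant. It follows that $\Pi Q_z=0$ and
\[
Q_yQ_z=P_yP_z(I-\Pi)=\delta_{yz}Q_z .
\]
The relations $Q_z\Pi=0$ and $\Pi+\sum_zQ_z=I$ are immediate from \eqref{eq:Q}.

The function $Q_zv$ vanishes outside $\omega_z$. For $K\subset\omega_z$, Lemmas~\ref{lem:simplex}(b) and~\ref{lem:Pi} give
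\[
\|\nabla Q_zv\|_K\lesssim\|\nabla(v-\Pi v)\|_K+h_K^{-1}\|v-\Pi v\|_K\lesssim\|\nabla v\|_{\omega_K},
\]
and likewise $\|Q_zv\|_K\lesssim\|v\|_{\omega_K}$. This proves \eqref{eq:local}.

By \eqref{eq:local}, Lemma~\ref{lem:Pi} and bounded overlap, the right-hand sides in \eqref{eq:split} are bounded by the left-hand sides. Conversely, at most $d+2$ terms of $v=\Pi v+\sum_zQ_zv$ are non-zero on each simplex. The Cauchy--Schwarz inequality gives the opposite bounds with constant $d+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v=s+\sum_zw_z$ with $s\in S_1$ and $w_z\in X_z$. Theorem~\ref{thm:split} gives $\Pi v=s$ and $Q_zv=w_z$, so the sum \eqref{eq:Vh} is direct. By \eqref{eq:local}, $Q_z\psi$ depends only on $\psi|_{\ho_z}$, and it is supported in $\omega_z$. This proves (i).

Next, \eqref{eq:split} reads
\[
a(v,v)\simeq a(s,s)+\sum_za(w_z,w_z).
\]
The bases of the spaces $X_z$ are $a$-orthonormal, so this is the first relation in \eqref{eq:equiv}. The two matrices in that relation have the same diagonal, so they remain equivalent after diagonal scaling. The scaled version of $\A_1$ has unit diagonal, hence $1$ lies between its extreme eigenvalues. Adding an identity block therefore leaves its condition number unchanged. This proves (iii).

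Statement (iv) follows in the same way from the second relation in \eqref{eq:split}, since the mass matrix of the hat functions is spectrally equivalent to its diagonal.

For (ii), take any $\psi_z\in S_1+\Psi_z$. Since $Q_zS_1=\{0\}$, the function $v_h=\Pi u+\sum_zQ_z\psi_z$ belongs to $V_h$, and $u-v_h=\sum_zQ_z(u-\psi_z)$. By Galerkin optimality and \eqref{eq:local},
\[
\|\nabla(u-u_h)\|_\Omega^2\le(d+1)\sum_z\|\nabla Q_z(u-\psi_z)\|_\Omega^2\lesssim\sum_z\|\nabla(u-\psi_z)\|_{\ho_z}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}(i)]
Partition $\R^d$ by a grid of half-open cubes $G$ of side $\ell h$, whose position is chosen below. Set
\[
Q_G=\sum_{z\in G}Q_z,\qquad W'=S_1+\sum_GQ_GW .
\]
Then $W\subset W'$, and the functions of $Q_GW$ are supported within distance $h$ of $G$.

Let $v=s+\sum_Gw_G$ with $s\in S_1$ and $w_G\in Q_GW$. Then $\Pi v=s$, and $Q_zv=Q_zw_G$ for $z\in G$. Applying \eqref{eq:split} first to $v$ and then to each $w_G$ gives
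\[
a(v,v)\simeq a(s,s)+\sum_G\sum_{z\in G}a(Q_zw_G,Q_zw_G)\simeq a(s,s)+\sum_Ga(w_G,w_G).
\]
Taking an $a$-orthonormal basis of each $Q_GW$, we obtain \eqref{eq:equiv} as before.

It remains to count dimensions. The space $W'$ is spanned by $W$ and the functions $Q_Gg_i$. We may assume $g_i\neq0$. Let $B_i$ be the closed ball of radius $4h$ centred at a point of the support of $g_i$. Since $\ho_z$ lies within distance $2h$ of $z$, \eqref{eq:local} shows that $Q_zg_i=0$ for $z\notin B_i$.

If $B_i$ lies in a single cube, each $Q_Gg_i$ is either $0$ or $g_i-\Pi g_i$, and so belongs to $W$. Otherwise $B_i$ meets at most $9^d$ cubes, and $g_i$ contributes at most $9^d$ new functions. For a uniformly random translation of the grid, this second case has probability at most $8d/\ell$. Some translation therefore gives $\dim W'-\dim W\le8d\,9^dN/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}(ii)]
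Here $h=\sqrt d/n$. We construct rows of enrichment functions whose sum almost cancels.

\emph{Step 1: the enrichment.} Consider a grid line parallel to the first axis and passing through interior vertices. For $0\le p<\lfloor(n-1)/(2m)\rfloor$, the $m$ vertices of this line with first coordinates
\[
(2pm+1)/n,\ \dots,\ (2pm+m)/n
\]
form a \emph{chain}. Consecutive vertices of a chain are joined by mesh edges. The number of chains is
\[
(n-1)^{d-1}\lfloor(n-1)/(2m)\rfloor\ge N/(4m).
\]

For each vertex $z$ of a chain, choose a smooth function $b_z$ with compact support in the interior of a simplex containing $z$. For each edge $e$ of a chain, choose a smooth function $c_e$ with compact support in the interior of a simplex containing $e$. We take all these functions with pairwise disjoint supports and unit energy. They are $a$-orthonormal. They are also $a$-orthogonal to $S_1$, because each has a gradient of mean zero on its simplex.

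Let $\varepsilon=1/(2m\sqrt\kappa)$. For a vertex $z$ of a chain, set
\[
g_z=\varepsilon b_z+c_{e^+}-c_{e^-},
\]
where $e^+$ and $e^-$ are the edges of the chain to the right and to the left of $z$. A missing edge contributes nothing. The function $\varphi_z$ is smooth and positive near the support of $g_z$. Hence $\psi_z=g_z/\varphi_z$, extended by zero, is smooth and vanishes at all vertices. At vertices outside the chains, set $\psi_z=0$. Then $W=S_1+\spn\{g_z\}$.

For each chain $C$, the functions $c_e$ cancel in $\sum_{z\in C}g_z$, so
\[
b_C:=\sum_{z\in C}b_z=\varepsilon^{-1}\sum_{z\in C}g_z\in W .
\]

\emph{Step 2: functionals that are small on $W$.} Let $b_C^-$ and $b_C^+$ be the functions $b_z$ of the first and last vertex of $C$, and set $F_C(v)=a(v,b_C^--b_C^+)$. Let $v=s+\sum_z\gamma_zg_z\in W$ with $s\in S_1$. Then $a(v,b_z)=\varepsilon\gamma_z$, and $a(v,c_e)=\gamma_z-\gamma_{z'}$ when $e$ joins $z$ to its right neighbour $z'$. Summing along the chain gives $F_C(v)=\varepsilon\sum_{e\subset C}a(v,c_e)$. The Cauchy--Schwarz and Bessel inequalities yield
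\begin{equation}\label{eq:small}
\sum_CF_C(v)^2\le\varepsilon^2m\,a(v,v)\qquad\forall v\in W .
\end{equation}

\emph{Step 3: truncation in a stable basis.} Let $W'$ have a basis as in the statement, normalised in energy. Let $T:W'\to W'$ keep the basis functions whose support meets the support of some $b_C^-$, and delete the others. The Gram matrix of the basis has condition number at most $\kappa$, so
\[
a(Tv,Tv)\le\kappa\,a(v,v)\qquad\forall v\in W' .
\]
The first coordinates of a first vertex and of a last vertex, of any two chains, differ by at least $(m-1)/n$. The supports of $b_C^-$ and $b_{C'}^+$ are therefore at distance at least $(m-3)/n>\ell h$. No basis function meets both. Consequently
\[
a(Tv,b_C^-)=a(v,b_C^-),\qquad a(Tv,b_C^+)=0\qquad\text{for all }C .
\]

Now take $v=\sum_C\alpha_Cb_C\in W$. Then $F_C(Tv)=\alpha_C$ and $a(v,v)=m|\alpha|^2$. If $Tv\in W$, then \eqref{eq:small} gives
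\[
|\alpha|^2\le\varepsilon^2m\,a(Tv,Tv)\le\varepsilon^2m^2\kappa|\alpha|^2=\tfrac14|\alpha|^2,
\]
so $\alpha=0$. The linear map $\alpha\mapsto Tv+W$ into $W'/W$ is thus injective, and $\dim(W'/W)$ is at least the number of chains.
\end{proof}

We turn to the stabilised scheme. For a family $\ul v$, write
\[
\mathcal N(\ul v)=\sum_i\|v_i\|_i^2,\qquad\mathcal E(\ul v)=a_h(\ul v,\ul v).
\]

\begin{lemma}[Bounds on $a_h$]\label{lem:ah}
For every family $\ul v$ with $v_i\in V|_{\omega_i}$,
\begin{gather}
\mathcal E(\ul v)\le10\nu\,\mathcal N(\ul v),\label{eq:up}\\
\mathcal N(\ul v)\le2\nu(1+\Lambda^{-1}\delta_0^{-2})\,\mathcal E(\ul v),\label{eq:low}\\
\sum_ia_i(v_i,v_i)\le2\nu\,\mathcal E(\ul v).\label{eq:grad}
\end{gather}
\end{lemma}

\begin{proof}
Let $v=J\ul v$ and $|\xi|_{\mathbb C}^2=\mathbb C\xi:\xi$. Almost everywhere,
\[
\nabla v=\sum_i\phi_i\nabla v_i+\sum_iv_i\otimes\nabla\phi_i ,
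\]
where the sums run over the patches containing the point. Convexity and the Cauchy--Schwarz inequality give
\[
|\nabla v|_{\mathbb C}^2\le2\sum_i|\nabla v_i|_{\mathbb C}^2+2\beta\delta^{-2}\sum_i|v_i|^2,\qquad|v|^2\le\sum_i|v_i|^2 .
\]
Hence $a(v,v)\le2\mathcal N(\ul v)$ and $\sum_i\|v\|_i^2\le3\nu\mathcal N(\ul v)$. Therefore $\mathcal E(\ul v)\le(2+2+6\nu)\mathcal N(\ul v)$, which implies \eqref{eq:up}.

Writing $v_i=(v_i-v)+v$ gives
\[
\mathcal N(\ul v)\le2\sum_i\|v_i-v\|_i^2+2\nu\Big(a(v,v)+\delta_0^{-2}\int_\Omega\beta|v|^2\Big),
\]
and \eqref{eq:low} follows from the definition of $\Lambda$. The same decomposition gives $\sum_ia_i(v_i,v_i)\le2\sum_i\|v_i-v\|_i^2+2\nu\,a(v,v)$, which implies \eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
On $Y$, the form $\mathcal N$ is the squared Euclidean norm of the coefficients. Thus \eqref{eq:up} and \eqref{eq:low} give well-posedness and (ii).

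For $v\in V$, let $\ul Rv=(v|_{\omega_i})_i$. Then $J\ul Rv=v$, so the stabilisation vanishes when one of its arguments is $\ul Rv$. In particular,
\[
a_h(\ul Ru,\ul w)=a(u,J\ul w)=\int_\Omega f\cdot J\ul w\qquad\forall\ul w\in Y .
\]
Hence $\ul u_h$ is the $a_h$-orthogonal projection of $\ul Ru$ onto $Y$, and
\[
a(u-u_h,u-u_h)\le\mathcal E(\ul Ru-\ul u_h)=\min_{\ul w\in Y}\mathcal E(\ul Ru-\ul w).
\]
The first bound in (i) follows from \eqref{eq:up}. For the second, take $\ul w=\ul Rv$ and note that $\mathcal E(\ul R(u-v))=a(u-v,u-v)$.

For (iii), split $\ul v\in Y$ as $\ul v^0+\ul v^1$, where $\ul v^0$ is the coarse part. The local bases are orthogonal for both local forms, so \eqref{eq:grad} gives
\[
\mathcal N(\ul v^1)\le\tau^{-1}\sum_ia_i(v_i^1,v_i^1)\le\tau^{-1}\sum_ia_i(v_i,v_i)\le2\nu\tau^{-1}\mathcal E(\ul v).
\]
By \eqref{eq:up} and the triangle inequality,
\[
\mathcal E(\ul v^0)\le2\mathcal E(\ul v)+20\nu\mathcal N(\ul v^1),\qquad\mathcal E(\ul v)\le2\mathcal E(\ul v^0)+20\nu\mathcal N(\ul v^1).
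\]
Together, these estimates yield
\[
\frac1{20\nu}\,\mathcal E(\ul v)\le\mathcal E(\ul v^0)+\mathcal N(\ul v^1)\le\frac{44\nu^2}\tau\,\mathcal E(\ul v).
\]
The middle term is the quadratic form of $\diag(\mathsf B_0,\I)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Corners and fitted cracks}

We take the setting of \cite{DMY}, where the solution is the sum of a regular part and of an element of a known singular space. In this subsection, $H^{k+1}$ seminorms are broken over $\Th$.

\begin{corollary}[Global or local enrichment of any order]\label{cor:singular}
Let $k\ge1$ with $k+1>d/2$, and let $\Psi\subset V\cap C^0(\overline\Omega)$ be finite-dimensional. Assume that $u=u^r+\psi$, where $\psi\in\Psi$, and $u^r\in C^0(\overline\Omega)$ is piecewise $H^{k+1}$. Given a set $Z$ of vertices, take $\Psi_z=S_k+\Psi$ for $z\in Z$ and $\Psi_z=S_k$ otherwise. Assume that $\psi$ is piecewise $H^{k+1}$ on $\Omega_Z=\bigcup_{z\notin Z}\ho_z$. Then the solution of \eqref{eq:scheme} satisfies
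\[
\|\nabla(u-u_h)\|_\Omega\le Ch^k\big(|u^r|_{H^{k+1}(\Omega)}+|\psi|_{H^{k+1}(\Omega_Z)}\big),
\]
where $C$ depends only on $d$, $\varrho$ and $k$. Moreover, \eqref{eq:equiv} holds with constants independent of $k$, $\Psi$ and $Z$.
\end{corollary}

\begin{proof}
Let $\mathcal I_k$ be the Lagrange interpolator onto $S_k$. In \eqref{eq:error}, choose $\psi+\mathcal I_ku^r$ for $z\in Z$ and $\mathcal I_ku$ for $z\notin Z$. Then apply the interpolation estimate on each simplex.
\end{proof}

If $Z$ contains all vertices, this is an estimate of the same form as in \cite{DMY}, now with the conditioning of linear elements. If $Z$ consists of the vertices within a fixed distance $\gamma\ge4h$ of the singular points, then $\Omega_Z$ stays at distance at least $\gamma/2$ from them, and the rate is again $h^k$. The corollary applies to the crack function $r^{1/2}\sin(\theta/2)$ and to the function $r^{2/3}\sin(2\theta/3)$ of the L-shaped domain, cut off away from the singular point. Since \eqref{eq:scheme} is a Galerkin method, the Aubin--Nitsche argument applies unchanged. It gives the rate $h^{k+1}$ in $L^2$ whenever $V_h$ approximates the solutions for all $L^2$ data to first order in energy.

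\subsection{Polytopal meshes}

Consider a partition of $\Omega$ into polytopes $E$ of diameter at most $h$, each containing a ball of radius $\varrho h$. No condition is placed on the number or size of their faces. Set
\[
\omega_E=\{x\in\Omega:\dist(x,E)<h\},\qquad d_E=\max\{0,1-\dist(\cdot,E)/h\},\qquad\phi_E=\frac{d_E}{\max\{1,\sum_{E'}d_{E'}\}} .
\]
Comparing volumes in a ball of radius $2h$ shows that we can take $\nu=\lfloor(2/\varrho)^d\rfloor$. We have $|\nabla\phi_E|\le(\nu+1)/h$, so Assumption~\ref{ass:cover} holds with $\delta=h/(\sqrt\nu(\nu+1))$. For all local spaces, the scheme \eqref{eq:scheme2} therefore has condition number $O(h^{-2})$.

For instance, consider \eqref{eq:problem} on a Lipschitz polygon, with $u=u^r+\psi$, $\psi\in\Psi\subset V$ and $u^r\in H^{k+1}(\Omega)$. For small $h$, each $\omega_E$ lies in the concentric half of a region $D_E\subset\Omega$ of radius comparable to $h$. This region is a disc, a half-disc on a side of $\Omega$, or a sector at a corner. Let $Y_E$ consist of the restrictions to $\omega_E$ of $\Psi$ plus the polynomials of degree at most $k$ that vanish on the straight sides of $D_E$.

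Up to similarity there are finitely many such regions. On each, Rellich's theorem shows that $|\cdot|_{H^{k+1}}$ is an equivalent norm on the $H^{k+1}$ functions vanishing on the straight sides, modulo these polynomials. After scaling,
\[
\min_{y\in Y_E}\|u-y\|_E\le Ch^k|u^r|_{H^{k+1}(D_E)},
\]
where $\|\cdot\|_E$ is the local norm of Section~\ref{sec:stab}. The regions $D_E$ have bounded overlap. Theorem~\ref{thm:stab}(i) then gives $\|\nabla(u-u_h)\|_\Omega\le Ch^k|u^r|_{H^{k+1}(\Omega)}$, with $C$ depending only on $\Omega$, $\varrho$ and $k$.

\subsection{Unfitted cracks}

Let $\Omega$ be a cracked elastic body whose energy $a$ is coercive on the displacements satisfying the essential boundary condition. Let $\phi_i$ be the hat functions of a quasi-uniform, shape-regular simplicial background mesh that ignores the crack, and set $\omega_i=\{\phi_i>0\}\cap\Omega$. Then $\nu=d+1$, and we can take $\delta\simeq h$.

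Let $W\subset V$ be any conforming XFEM space on this mesh, of any order and with any Heaviside and branch functions, spanned by $N$ functions each supported in a patch. Take $Y_i=W|_{\omega_i}$. Each generator meets a bounded number of patches, so \eqref{eq:scheme2} has $O(N)$ unknowns.

By Theorem~\ref{thm:stab}(i), the energy error of \eqref{eq:scheme2} is at most that of the Galerkin solution in $W$. Every energy error estimate known for $W$ is therefore inherited with the same constant. By Theorem~\ref{thm:stab}(ii), the condition number is bounded by a multiple of $1+\Lambda^{-1}h^{-2}$. The constant $\Lambda$ belongs to the continuous problem, so the bound does not depend on the position of the crack relative to the mesh.

\section{Conclusions}\label{sec:conclusions}

Ill-conditioning is not an unavoidable cost of enrichment. When local spaces are glued by projectors, every enrichment yields a conforming method with the conditioning and the preconditioners of linear finite elements. When they are glued by a partition of unity, no local basis can guarantee this, and the worst-case cost of repairing the space is of order $N/\ell$ functions. A consistent stabilisation keeps the partition of unity and gives a condition number $O(h^{-2})$ on general polytopal meshes and for unfitted cracks.

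The effect of quadrature errors and the practical size of the constants remain to be studied. It is also open whether the splitting of Theorem~\ref{thm:split} has an explicit analogue commuting with the exterior derivative, which would be the natural tool for enriched de Rham complexes.

\end{document}
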